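\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A (H. Martens' Theorem for metric graphs)}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{subject}{2020 Mathematics Subject Classification}
\newtheorem*{keywords}{Keywords}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\rank}{rk}

\begin{document}

\title{The exact range of H. Martens' Theorem on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a metric graph of genus $g$, let $1\leq r\leq g-2$ and $2r\leq d\leq g-2+r$, and let $w^r_d(\Gamma)$ be the Brill-Noether rank.
The analogue of H. Martens' Theorem asserts that $w^r_d(\Gamma)=d-2r$ only if $\Gamma$ is hyperelliptic.
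Capobianco and Zheng proved this for $d\leq g-3+r$, and Coppens disproved it for $d=g-2+r$ and $g\geq 2r+3$.
We prove it in all remaining cases.

We also prove it, with no restriction on the genus, for every simple graph of minimum valence at least $3$ with arbitrary edge lengths.
In particular the conjecture of Jensen and Len holds for all $3$-connected simple graphs.
On the other hand, for each $r$ we show that every metric graph is a subgraph of a counterexample.
\end{abstract}

\begin{subject}
05C25, 14H51, 14T15
\end{subject}

\begin{keywords}
Brill-Noether ranks, ear decompositions, hyperelliptic graphs, metric graphs
\end{keywords}

\section{Introduction}\label{section1}

Several classical theorems on special divisors survive the passage from smooth curves to metric graphs.
The Riemann-Roch Theorem does (see \cite{GK}, \cite{MZ}), and so does the characterization of hyperellipticity by equality in Clifford's Theorem (see \cite{CoCl}).
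For curves the next step is H. Martens' Theorem \cite{Ma}.
It concerns integers $g,r,d$ with
\begin{equation}\label{range}
1\leq r\leq g-2 \qquad\text{and}\qquad 2r\leq d\leq g-2+r.
\end{equation}
For a curve of genus $g$ it gives $\dim W^r_d\leq d-2r$, with equality exactly for hyperelliptic curves.

On metric graphs the dimension of $W^r_d$ does not detect hyperellipticity, as an example of Lim, Payne and Potashnik \cite{LPP} shows.
These authors proposed the Brill-Noether rank $w^r_d(\Gamma)$ as a substitute (see Definition \ref{defw}).
Jensen and Len, in the appendix of \cite{Len}, worked in the range $0<2r\leq d<g$.
They proved $w^r_d(\Gamma)\leq d-2r$, with equality for hyperelliptic graphs, and conjectured that no other graph attains equality.

Coppens \cite{Co} studied the question in the whole range \eqref{range} for chains of cycles.
He showed that a non-hyperelliptic chain attaining equality must have $d=g-2+r$ and $g\geq 2r+3$.
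He also found all such chains, and they exist for every $g\geq 2r+3$.
Taking $r=1$, this disproves the conjecture.
Capobianco and Zheng \cite{CZ} then proved that, for $d\leq g-3+r$, equality implies hyperellipticity on every metric graph.
In degree $d=g-2+r$ they extended the results of Coppens to trees of cycles, and they obtained further counterexamples by changing an edge length in a hyperelliptic graph.

This paper is about arbitrary metric graphs in the degree $d=g-2+r$.
Our first theorem completes the list of numerical cases in which H. Martens' Theorem holds.

\begin{thmA}
Let $g,r,d$ satisfy \eqref{range}. The following are equivalent.
\begin{enumerate}
\item Every metric graph $\Gamma$ of genus $g$ with $w^r_d(\Gamma)=d-2r$ is hyperelliptic.
\item $d\leq g-3+r$ or $g\leq 2r+2$.
\end{enumerate}
\end{thmA}

The implication from 1 to 2 is due to Coppens, and the case $d\leq g-3+r$ of the converse is the theorem of Capobianco and Zheng.
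The new part is the case $d=g-2+r$, $g\leq 2r+2$.
Our argument treats both cases together and does not use \cite{CZ}.
It gives a more precise bound: if $w^r_{g-2+r}(\Gamma)=g-2-r$ and some cycle carries $k$ disjoint ears whose ends are pairwise inequivalent on that cycle, then $g\geq k(r+1)+1$ (see Proposition \ref{prop1}).

For $g\geq 2r+3$ a hypothesis on the graph is needed.
It turns out to be enough to exclude loops and multiple edges.

\begin{thmB}
Let $\Gamma$ be a metric graph of genus $g$ having a model which is a simple graph of minimum valence at least $3$.
Then $w^r_d(\Gamma)<d-2r$ for all $r,d$ satisfying \eqref{range}.
\end{thmB}

Thus H. Martens' Theorem, and with it the conjecture of Jensen and Len, holds without exception for these graphs.
They include all $3$-connected simple graphs, with arbitrary edge lengths.
Once loops and multiple edges are allowed, the counterexamples go far beyond trees of cycles and deformations of hyperelliptic graphs.

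\begin{thmC}
Let $r\geq 1$.
Every metric graph is a subgraph of a non-hyperelliptic metric graph $\Gamma$ with $w^r_{g-2+r}(\Gamma)=g-2-r$, where $g$ is the genus of $\Gamma$.
\end{thmC}

So the equality imposes no condition that is inherited by subgraphs, such as planarity or a bound on the tree-width.
We do not obtain a complete list of the counterexamples, as \cite{Co} does for chains of cycles.
We also leave open whether the bound $(g+r)/(r+1)$ on their gonality, proved there for chains, holds in general.

As in \cite{Co}, we test the Brill-Noether rank on points in irrational position.
In place of the tableaux available on chains of cycles, we show that a divisor of rank at least $1$ with as many irrational parameters as possible determines a class of degree $2$ on each of certain cycles.
The proofs compare these classes.

Section \ref{section2} fixes the terminology and introduces generic divisors.
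Theorems A, B and C are proved in Sections \ref{section3}, \ref{section4} and \ref{section5} respectively.

\section{Generalities}\label{section2}

Throughout, $\Gamma$ is a compact connected metric graph of genus $g\geq 3$ with a fixed model $G$.
Vertices and edges are those of $G$, and $\ell$ is the length of a shortest edge.
A \emph{cycle} is a subgraph homeomorphic to a circle.
An \emph{ear} of a subgraph $N$ is either a path meeting $N$ exactly in its two ends $s,t$, or a cycle meeting $N$ in exactly one point $s=t$.
Two ears are called \emph{disjoint} if they have no common point outside $N$.

For a rational function $f$, the coefficient of $\divi(f)$ at a point is the sum of the outgoing slopes.
We write $\sim$ for linear equivalence, $\rank(D)$ for the rank and $K=\sum_p(\operatorname{val}(p)-2)p$ for the canonical divisor.
The Riemann-Roch Theorem states that $\rank(D)-\rank(K-D)=\deg(D)-g+1$.
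The graph is \emph{hyperelliptic} if it has a divisor of degree $2$ and rank $1$.
We often identify an effective divisor with its support, and we call its points, counted with multiplicity, \emph{chips}.

\begin{definition}\label{defw}
The \emph{Brill-Noether rank} $w^r_d(\Gamma)$ is the largest $w\geq 0$ such that every effective divisor of degree $w+r$ is contained in an effective divisor of degree $d$ and rank at least $r$.
It is $-1$ if no such $w$ exists.
\end{definition}

Contracting a bridge induces a bijection on divisor classes that preserves effectivity and rank (see \cite{BN}, \cite{Ch}).
Hence it affects neither $w^r_d$ nor hyperellipticity.

Let $D$ be effective and let $A$ be a non-empty proper closed subset of $\Gamma$ with finitely many components.
We say that $A$ \emph{can fire} from $D$ if, for each $z\in A$, at most $D(z)$ directions at $z$ leave $A$.
We say that $D$ is \emph{$q$-reduced} if every set that can fire from $D$ contains $q$.
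Every effective divisor is equivalent to a $q$-reduced one (see \cite{MZ}, \cite{Luo}).

\begin{definition}
An effective divisor $E$ is \emph{independent} if it consists of distinct points, none of them a vertex, and $\Gamma\setminus E$ is connected.
Its \emph{core} is the union of the cycles in $\Gamma\setminus E$.
The core has first Betti number $g-\deg(E)$.
\end{definition}

The following facts are standard.

\begin{lemma}\label{fire}
Let $D$ be an effective divisor.
\begin{enumerate}
\item[(a)] If $f$ is not constant and $D+\divi(f)\geq 0$, then the set where $f$ is maximal can fire from $D$, and $\divi(f)\leq 0$ on this set.
\item[(b)] If $\rank(D)\geq 1$ and $q\notin D$, then some set not containing $q$ can fire from $D$.
\item[(c)] If $D+\divi(f)$ is effective and $q$-reduced, then $f$ is minimal at $q$.
\item[(d)] If $A$ can fire from $D$, and a cycle $Z$ meets $A$ without being contained in it, then $D$ has at least two chips on $Z\cap A$.
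\item[(e)] No set can fire from an independent divisor.
Such a divisor has rank $0$ and is the only effective divisor in its class.
\end{enumerate}
\end{lemma}

\begin{proof}
At a maximum of $f$ all outgoing slopes are $\leq 0$, and those leaving the set of maxima are $\leq -1$.
This gives (a), which implies (b), and also (c) when applied to $-f$.
In (d) the cycle leaves $A$ at least twice.
If $A$ could fire from an independent divisor $E$, then $A\setminus E$ would be a non-empty proper open and closed subset of $\Gamma\setminus E$.
The rest of (e) follows from (a) and (b).
\end{proof}

\begin{lemma}\label{test}
Let $r,d$ satisfy \eqref{range}. Then $w^r_d(\Gamma)\leq d-2r$.
The inequality is strict if there is an effective divisor $E$ of degree at least $d-r$ such that $\rank(E+p)=0$ for all $p\in\Gamma$.
\end{lemma}

\begin{proof}
Removing a chip lowers the rank by at most $1$.
So an independent divisor of degree $d-r+1$ is not contained in a divisor of degree $d$ and rank at least $r$.
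This proves the inequality.
If equality holds, choose an effective $E_0\leq E$ of degree $d-r$ and an effective $F$ of degree $r$ with $\rank(E_0+F)\geq r$.
For $p\in F$ we get $\rank(E+p)\geq\rank(E_0+p)\geq 1$.
\end{proof}

Let $\Lambda\subset\mathbb{R}$ be the $\mathbb{Q}$-span of the edge lengths, and orient the edges.
For a point $p$ in the interior of an edge $e(p)$, let $\xi(p)\in\mathbb{R}/\Lambda$ be the length of the part of $e(p)$ preceding $p$.
For a vertex put $\xi(p)=0$.
We call $p$ \emph{rational} if $\xi(p)=0$.
To a divisor $D$ we attach the $\mathbb{Q}$-linear map
\[
\tau_D:H_1(\Gamma,\mathbb{Q})\longrightarrow\mathbb{R}/\Lambda,\qquad
\sum_e\gamma_e\, e\longmapsto\sum_{p\text{ irrational}}D(p)\,\gamma_{e(p)}\,\xi(p),
\]
and we write $\delta(D)$ for the dimension of its image.

\begin{definition}
An effective divisor $E$ is \emph{generic} if $\delta(E)=\deg(E)$.
A divisor $D$ is \emph{extremal} if $\rank(D)\geq 1$ and $\delta(D)\geq\deg(D)-2$.
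\end{definition}

\begin{lemma}\label{generic}
\begin{enumerate}
\item[(a)] The map $\tau_D$ is additive in $D$ and depends only on the class of $D$. Moreover $\tau_K=0$.
\item[(b)] An effective divisor $E=x_1+\cdots+x_n$ has $\delta(E)\leq n$.
It is generic if and only if it is independent and $\xi(x_1),\ldots,\xi(x_n)$ are linearly independent over $\mathbb{Q}$.
In that case a cycle $Z$ is disjoint from $E$ if and only if $\tau_E(Z)=0$.
\item[(c)] Suppose $D\sim a+b+E$, where $a,b$ are rational points and $E$ is effective with $\deg(E)\leq\delta(D)$.
Then $E$ is generic, and its core is the union of the cycles $Z$ with $\tau_D(Z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $\Lambda$, the increase of a rational function $f$ along an edge $e$ equals $-\sum\divi(f)(p)\,\xi(p)$, summed over the interior points of $e$.
The total increase along a cycle is zero, so $\tau_{\divi(f)}=0$.
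Since $K$ is supported on vertices, (a) follows.

In (b), $\tau_E$ is a sum of $n$ maps of rank at most one.
It has rank $n$ exactly when the $\xi(x_i)$ are linearly independent and so are the functionals $\gamma\mapsto\gamma_{e(x_i)}$.
The latter condition says that the edges $e(x_i)$ are distinct and that their removal leaves $\Gamma$ connected.
The kernel of $\tau_E$ is then the common kernel of these functionals.

Part (c) follows from $\tau_E=\tau_D$.
\end{proof}

As $\Lambda$ is countable, every independent divisor has generic divisors arbitrarily close to it.
If $E$ is generic of degree $g-2$, then $K-E$ has degree $g$ and, by Riemann-Roch, rank $1$.
So $K-E$ is extremal.

\section{H. Martens' Theorem for metric graphs}\label{section3}

We begin with a normal form for extremal divisors.

\begin{lemma}\label{ear}
Let $C$ be a cycle, let $Q$ be an ear of $C$ with ends $s,t$, and put $H=C\cup Q$.
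Let $D$ be an extremal divisor such that $\tau_D$ vanishes on $H_1(H,\mathbb{Q})$.
Then $D\sim s+t+E$ with $E$ generic.
\end{lemma}

\begin{proof}
Put $n=\deg(D)-2$.
Since $\rank(D)\geq 1$, Lemma \ref{fire}(c) shows that the $s$-reduced divisor equivalent to $D$ has the form $s+D'$, with $D'$ effective of degree $n+1$.

Every cycle $Z\subset H$ contains a point of $D'$.
Indeed, $Z$ passes through $s$.
Choose $q\in Z$ outside $s+D'$.
Some set not containing $q$ can fire from $s+D'$, and this set contains $s$.
By Lemma \ref{fire}(d) there are two chips on $Z$.

Let $W\subset H_1(\Gamma,\mathbb{Q})$ be the space of those $\gamma$ with $\gamma_{e(p)}=0$ for all irrational $p\in D'$.
It has codimension at most $n+1$ and lies in $\ker\tau_D$, which has codimension at least $n$.
The space $H_1(H,\mathbb{Q})\subset\ker\tau_D$ has dimension $2$, so it contains a non-zero element of $W$.
The support of this element contains a cycle of $H$ on which $D'$ has no irrational point.
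Hence $D'$ contains a rational point $t'$.
Write $D'=t'+E$.
By Lemma \ref{generic}(c), $E$ is generic and disjoint from $H$.

It follows that $t'$ lies on every cycle of $H$, so $t'\in\{s,t\}$.
Suppose $t'=s\neq t$.
Some set $A$ not containing $t$ can fire from $2s+E$, and $s\in A$.
The set $H\setminus\{s\}$ is connected and has no chips, so it is disjoint from $A$.
Then three directions at $s$ leave $A$, which is impossible.
Therefore $t'=t$.
\end{proof}

The next lemma compares two such normal forms.
The count of Euler characteristics in its proof is close to the one used for break divisors in \cite{GST}.

\begin{lemma}\label{compare}
Let $E_1,E_2$ be independent divisors with the same core $H$, and let $C\subset H$ be a cycle.
Let $D_i=a_i+b_i+E_i$, where $a_i,b_i$ are arbitrary points, and suppose $D_2=D_1+\divi(f)$.
\begin{enumerate}
\item[(a)] For all but finitely many $\lambda$, the set $\{z\in C: f(z)\geq\lambda\}$ has at most one component.
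\item[(b)] If $z\in C$ and $f(z)<\max_C f$, then $f$ has slope $\leq 0$ in each direction at $z$ that leaves $C$.
\item[(c)] If $a_1,b_1,a_2,b_2\in C$, then $a_1+b_1\sim a_2+b_2$ as divisors on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\lambda$ with $\min_C f<\lambda<\max_C f$, different from the values of $f$ at the vertices and at the points of $D_1$ and $D_2$.
Put $A=\{f\geq\lambda\}$ and let $\nu$ be the number of points of its boundary $\partial A$.
At each of them exactly one direction leaves $A$, with slope $\leq -1$.
Summing $\divi(f)$ over $A$ gives
\[
\nu\leq\deg(D_1|_A)-\deg(D_2|_A)\leq 2+\deg(E_1|_A)-\deg(E_2|_A).
\]
Let $c_i$ be the number of components of $A\setminus E_i$.
Removing a point of $E_i$ from $A$ raises the Euler characteristic by $1$.
The spaces $A\setminus E_1$ and $A\setminus E_2$ contain the same cycles, namely those of $A\cap H$, so they have the same first Betti number.
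Hence $\deg(E_1|_A)-\deg(E_2|_A)=c_1-c_2$, and
\[
\nu\leq 2+c_1-c_2.
\]
Because $\Gamma\setminus E_1$ is connected, each component of $A\setminus E_1$ contains a point of $\partial A$.
Each arc of $A\cap C$ joins two points of $\partial A$ inside $A\setminus E_1$, so $c_1\leq\nu-1$.
Since $c_2\geq 1$, we conclude that $c_1=\nu-1$ and $c_2=1$.
In other words:
\begin{itemize}
\item $A\cap C$ is a single arc, and the component of $A\setminus E_1$ containing it has exactly two points of $\partial A$;
\item $A\setminus E_2$ is connected.
\end{itemize}
This proves (a).

Suppose (b) fails at $z$, and take $\lambda$ slightly larger than $f(z)$.
In the offending direction we find a point $z'\in\partial A\setminus C$ close to $z$.
There is a path in $A\setminus E_2$ from $z'$ to $C$, which we stop at its first point on $C$.
Together with the short segment from $z$ to $z'$ it forms an ear of $C$ disjoint from $E_2$.
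This ear lies in $H$, so it is disjoint from $E_1$ as well.
Then $z'$ is a third point of $\partial A$ in the component of $A\setminus E_1$ containing $A\cap C$, a contradiction.

For (c) we may assume that $f$ is not constant.
The set where $f$ is maximal can fire from $D_1$ but not from $E_1$, so it contains $a_1$ or $b_1$.
Thus $\max_Cf=\max_\Gamma f$.
Together with (b), this shows that $f$ has slope $\leq 0$ in every direction leaving $C$.
Exchanging $D_1$ and $D_2$ gives the same for $-f$.
So all these slopes vanish, and $\divi(f|_C)=a_2+b_2-a_1-b_1$ on $C$.
\end{proof}

If $\Gamma$ has no bridges, every connected proper subgraph containing a cycle has an ear.
So any cycle $C$, with any given disjoint ears $Q_1,\ldots,Q_k$, extends to an \emph{ear decomposition}
\[
\Gamma=C\cup Q_1\cup\cdots\cup Q_{g-1},
\]
in which $Q_i$ is an ear of $C\cup Q_1\cup\cdots\cup Q_{i-1}$.
If $s_i,t_i$ are the ends of $Q_i$, then $K=\sum_i(s_i+t_i)$.
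We now come to the main step.

\begin{proposition}\label{prop1}
Suppose $\Gamma$ has no bridges.
Let $Q_1,\ldots,Q_k$ be disjoint ears of a cycle $C$, with ends $s_i,t_i$, such that the divisors $s_i+t_i$ are pairwise inequivalent on $C$.
\begin{enumerate}
\item[(a)] If $1\leq r\leq g-2$ and $w^r_{g-2+r}(\Gamma)=g-2-r$, then $g\geq k(r+1)+1$.
\item[(b)] If $k\geq 2$, there is an effective divisor $E$ of degree $g-3$ with $\rank(E+p)=0$ for all $p\in\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Extend the given ears to an ear decomposition.
Choose real numbers $0<h_1<\cdots<h_{g-1}<\ell/2$ that are linearly independent in $\mathbb{R}/\Lambda$.
We define a rational function $\varphi$ one ear at a time, starting with $\varphi=0$ on $C$.
Let $x_i\in Q_i$ be at distance $h_i-\varphi(s_i)$ from the end $s_i$, and let $y_i\in Q_i$ be at distance $h_i-\varphi(t_i)$ from the end $t_i$, both measured along $Q_i$.
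Let $\varphi$ increase with slope $1$ from $s_i$ to $x_i$ and from $t_i$ to $y_i$, and let $\varphi=h_i$ on the rest of $Q_i$.
This rest contains all interior vertices of $Q_i$.
So $\varphi(s_i)$ and $\varphi(t_i)$ always lie in $\{0,h_1,\ldots,h_{i-1}\}$, and the construction makes sense.

Put $B=\sum_i x_i$ and $R=\sum_i y_i$.
Then $\divi(\varphi)=K-B-R$, so $B+R\sim K$.
By Lemma \ref{generic}(b), $B$ and $R$ are generic of degree $g-1$, and both have core $C$.
For $i\leq k$, both $B-x_i$ and $R-y_i$ have core $C\cup Q_i$.
For such $i$ define
\[
S_i=\{p\in\Gamma:\rank(B-x_i+p)\geq 1\}.
\]

\emph{Step 1: $S_i\subset R\setminus\{y_i\}$, and $|S_i|\geq r$ under the hypothesis of (a).}
Let $F$ be effective of degree $n\geq 1$.
By Riemann-Roch,
\[
\rank(B-x_i+F)\geq n\quad\Longleftrightarrow\quad\rank(R+x_i-F)\geq 1.
\]
If this holds, then $R-F$ is equivalent to an effective divisor, so $F\leq R$ by Lemma \ref{fire}(e).
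Thus $F$ consists of $n$ distinct points of $R$.
Each of these points $p$ satisfies $\rank(R+x_i-p)\geq 1$, hence lies in $S_i$.
Taking $n=1$ gives $S_i\subset R$.
The hypothesis of (a) provides such an $F$ with $n=r$.
Finally $y_i\notin S_i$, because $B-x_i+y_i$ is independent.

\emph{Step 2: if $p\in S_i\cup\{y_i\}$, then $B+p\sim s_i+t_i+E_{i,p}$, where $E_{i,p}$ is generic with the same core as $R-p$.}
We have $B+p\sim K-(R-p)$.
So $B+p$ is extremal, $\tau_{B+p}=-\tau_{R-p}$ and $\delta(B+p)=g-2$.
By Lemma \ref{generic}(c) it is enough to find an effective divisor $E_{i,p}$ with $B+p\sim s_i+t_i+E_{i,p}$.
For $p=y_i$, Lemma \ref{ear} provides one.

For $p\in S_i$ consider $D=B-x_i+p$.
It has degree $g-1$, rank at least $1$, and $\delta(D)\geq\delta(B-x_i)-1=g-3$.
So it is extremal.
By Step 1 it has no point on $C\cup Q_i$.
Lemma \ref{ear} gives $D\sim s_i+t_i+E'$ with $E'$ effective, and we take $E_{i,p}=E'+x_i$.

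\emph{Step 3: the sets $S_i\cup\{y_i\}$, $1\leq i\leq k$, are pairwise disjoint.}
If $p$ lies in the $i$-th and in the $j$-th set, then
\[
s_i+t_i+E_{i,p}\sim s_j+t_j+E_{j,p}.
\]
The divisors $E_{i,p}$ and $E_{j,p}$ have the same core, and it contains $C$.
Lemma \ref{compare}(c) gives $s_i+t_i\sim s_j+t_j$ on $C$, so $i=j$.

Under the hypothesis of (a) we have found $k$ disjoint subsets of $R$, each with at least $r+1$ elements.
Hence $g-1\geq k(r+1)$.
For (b) take $E=B-x_1-x_2$.
A point $p$ with $\rank(E+p)\geq 1$ would belong to $S_1\cap S_2$.
\end{proof}

It remains to find two suitable ears in every non-hyperelliptic graph.
We use the description of hyperelliptic graphs by involutions from \cite{BN} and \cite{Ch}, of which only the easy direction is needed.

\begin{lemma}\label{hyper}
Suppose $\Gamma$ has no bridges and is not hyperelliptic.
Then some cycle $C$ has two disjoint ears with $s_1+t_1\not\sim s_2+t_2$ on $C$.
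\end{lemma}

\begin{proof}
Assume there is no such cycle.
Fix an ear decomposition, and let $N$ be the union of its initial cycle and its first $i\geq 1$ ears.
We show by induction on $i$ that $N$ has an isometric involution $\iota$, with finitely many fixed points, such that $T=N/\iota$ is a tree.
For $N=\Gamma$ this is a contradiction.
Indeed, any two points of a tree are equivalent, so by pulling back all divisors $z+\iota(z)$ are equivalent, and they have rank $1$.

For $i=1$, take the reflection of the cycle that exchanges the ends of the ear, and reverse the ear.
Now let $\iota$ be given on $N$, and let $Q$ be the next ear, with ends $s,t$.
It suffices to prove $t=\iota(s)$, since we can then extend $\iota$ by reversing $Q$.

Let $\pi:N\to T$ be the quotient map, and call the images of the fixed points \emph{branch points}.
Every leaf of $T$ is a branch point, since $N$ has no point of valence $1$.
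Call a path in $T$ \emph{basic} if it joins two distinct branch points and contains no other.
The preimage of a basic path is a cycle on which $\iota$ is a reflection.
Every path with no branch point in its interior is contained in a basic path.

Suppose first that the path from $\pi(s)$ to $\pi(t)$ has no branch point in its interior.
Let $\gamma$ be a basic path containing it and put $C=\pi^{-1}(\gamma)$.
As $N$ is not a cycle, $\gamma\neq T$.
Leave $\gamma$ at some point $\pi(u)$ and continue until the next branch point.
The preimage of this path is an ear of $C$ with ends $u,\iota(u)$, disjoint from the ear $Q$.
By assumption $s+t\sim u+\iota(u)\sim s+\iota(s)$ on $C$.
Distinct points of a cycle are inequivalent, so $t=\iota(s)$.

Suppose next that the path from $\pi(s)$ to $\pi(t)$ has a branch point in its interior.
Then it lifts to a path $P$ from $s$ to $t$, and $C=P\cup Q$ is a cycle.
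Let $u$ be the first fixed point on $P$ after $s$.
Let $u'$ be the next fixed point on $P$, or $t$ if there is none.
The parts of $P$ from $s$ to $u$ and from $u$ to $u'$ are arcs of two cycles lying over basic paths.
Since $T$ is a tree, these cycles meet each other only in $u$, and they meet $P$ only in the two arcs.
The complementary arcs are therefore disjoint ears of $C$.
By assumption $s+u\sim u+u'$ on $C$, which is impossible because $s\neq u'$.
So this case does not occur.
\end{proof}

\begin{theorem}\label{theorem1}
Let $\Gamma$ be a non-hyperelliptic metric graph of genus $g$, and let $r,d$ satisfy \eqref{range}.
If $w^r_d(\Gamma)=d-2r$, then $d=g-2+r$ and $g\geq 2r+3$.
\end{theorem}

\begin{proof}
We may contract all bridges.
By Lemma \ref{hyper}, Proposition \ref{prop1} applies with $k=2$.
Part (b) and Lemma \ref{test} exclude $d\leq g-3+r$.
Part (a) then gives $g\geq 2r+3$.
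\end{proof}

By \cite{Co}, Theorem B, for all $r\geq 1$ and $g\geq 2r+3$ there is a non-hyperelliptic chain of cycles of genus $g$ with $w^r_{g-2+r}=g-2-r$.
Together with Theorem \ref{theorem1}, this proves Theorem A.

\section{Graphs without loops and multiple edges}\label{section4}

We need a variant of Lemma \ref{ear} for a cycle without a given ear.

\begin{lemma}\label{cycle}
Let $D$ be an effective extremal divisor and let $Z$ be a cycle disjoint from $D$.
Then $D\sim a+b+E$, where $a,b$ are vertices on $Z$ and $E$ is generic and disjoint from $Z$.
\end{lemma}

\begin{proof}
Contract $Z$ to a point $o$, and choose a function on the quotient that takes $D$ to an $o$-reduced divisor.
By Lemma \ref{fire}(c), its pull-back $f$ to $\Gamma$ is minimal along $Z$.
Hence $D'=D+\divi(f)$ is effective, and its points on $Z$ are vertices.
Moreover every set that can fire from $D'$ meets $Z$.
Applying Lemma \ref{fire}(b) and (d) with a point $q\in Z$ that is not a vertex, we find two chips $a,b$ of $D'$ on $Z$.
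Now apply Lemma \ref{generic}(c), noting that $\tau_D(Z)=0$.
\end{proof}

For a cycle $C$ we write $G-C$ for the graph obtained by deleting the vertices of $C$ and all edges incident with them.
We call $C$ \emph{induced} if it contains every edge that has both ends on $C$.

\begin{proposition}\label{prop2}
Let $C$ be an induced cycle such that $Y=G-C$ is connected.
Suppose that some path in $Y$, possibly a single vertex, is joined to $C$ by at least three edges.
Then there is an effective divisor $E^*$ of degree $g-2$ with $\rank(E^*+p)=0$ for all $p\in\Gamma$.
\end{proposition}

\begin{proof}
Order three such edges along the path.
The outer two, with the part of the path between them, form an ear $Q$ of $C$ with ends $s,t$.
The middle one is an edge $e_0$ from a vertex $z\in C$ to an interior vertex $v$ of $Q$.
Put $H=C\cup Q$, and extend the path $Q\cap Y$ to a spanning tree $T$ of $Y$.
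Choose a generic divisor $E$ with one point on each edge outside $H\cup T$, such that the point $x_0$ on $e_0$ is at distance less than $\ell$ from $v$ along $e_0$.
Then $E$ has degree $g-2$ and core $H$.
Lemma \ref{ear} gives
\[
K-E\sim s+t+E^*,
\]
where $E^*$ is generic of degree $g-2$, again with core $H$.

Suppose $\rank(E^*+p)\geq 1$.
By Riemann-Roch $D=s+t+E-p$ has rank at least $1$, and since $\delta(D)\geq g-3$ it is extremal.
The point $p$ is not interior to an edge of $H$, for otherwise $E^*+p$ would be independent.
So Lemma \ref{ear} applies and gives $E-p\sim E'$ with $E'$ generic.
By Lemma \ref{fire}(e) we have $E=E'+p$.
Thus $p$ is a point of $E$, and $D=s+t+E'$ is effective.

Let $A$ be a set that can fire from $D$ and misses some vertex of $Y$.
Such a set exists by Lemma \ref{fire}(b).
We claim that
\begin{equation}\label{claim}
A\cap T=\emptyset\qquad\text{and}\qquad C\subset A.
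\end{equation}
The union of $T$ and the two open end edges of $Q$ is connected and has no chips, so it is disjoint from $A$.
As $A$ cannot fire from $E'$, it contains $s$ or $t$.
At least one of the two chips $s,t$ is then needed for a direction along $Q$.
This leaves too few chips for $C$ to leave $A$, so $C\subset A$.
This proves \eqref{claim}.

Both chips $s,t$ are now needed for the directions along $Q$.
Every other edge from $C$ to $Y$ must therefore leave $A$ at a point of $E'$.
So $p$ is not on such an edge, and in particular $x_0\in E'$.
Since $C$ is induced, $e(p)$ is an edge of $Y$ outside $T$.

Let $Z$ be the cycle in $T\cup e(p)$.
It is disjoint from $D$, so Lemma \ref{cycle} gives
\[
D+\divi(f)=a+b+E'',
\]
where $a,b$ are vertices of $Y$, and $E''$ is generic with the same core as $E'$.
Normalize $f$ so that its maximum is $0$.
By Lemma \ref{fire}(a) the set $\{f=0\}$ can fire from $D$ and misses $a$.
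Hence \eqref{claim} shows that $f=0$ on $C$ and $f<0$ on $T$.

The edges of $Q$ contain no point of $E'$ or $E''$, so $f$ is linear on each of them.
In particular $f\leq-\ell$ at the first and at the last interior vertex of $Q$.
Apply Lemma \ref{compare} to a cycle of $H$ containing $Q$.
Part (a) gives $f(v)\leq-\ell$.
Part (b) shows that the slope of $f$ at $v$ along $e_0$ is $\leq 0$.

Now follow $e_0$ from $v$ to $z$.
The slope drops by $1$ at $x_0$ and rises by $1$ at the point of $E''$ on $e_0$, if there is one.
It does not change anywhere else.
So it is at most $1$ before $x_0$ and at most $0$ after $x_0$.
This yields $f(z)<f(v)+\ell\leq 0$, contradicting $f(z)=0$.
\end{proof}

Thomassen and Toft \cite{TT} showed that a connected simple graph of minimum valence at least $3$ has an induced cycle with connected complement.
The second paragraph of the next proof follows their method.
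The rest supplies the path required in Proposition \ref{prop2}.

\begin{lemma}\label{TT}
Let $G$ be a connected simple graph of minimum valence at least $3$.
Then $G$ has an induced cycle $C$ such that $G-C$ is connected and contains a path joined to $C$ by at least three edges.
\end{lemma}

\begin{proof}
For a set $X$ of vertices, let $N(X)$ be the set of its neighbours outside $X$.
Call $X$ \emph{admissible} if it spans a subgraph containing a cycle, $G-X$ is non-empty and connected, and $|N(X)|\leq 2$.
The complement of a single vertex is admissible.
Let $X$ be a minimal admissible set.

Among the induced cycles with vertices in $X$, choose $C$ so that the component $Y$ of $G-C$ containing $G-X$ is as large as possible.
Suppose $G-C$ has another component $Y'$, and let $z\in C$ have a neighbour in $Y$.
The vertices of $Y'$ and $C-z$ span no cycle.
Otherwise they would span an induced one, whose complement has a component containing $Y$ and $z$.
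So $Y'$ is a tree joined to $C-z$ by at most one edge.
However, a leaf of $Y'$ has a neighbour on $C-z$, and if $Y'$ is a single vertex then it has two.
This contradiction shows $Y=G-C$.

Every vertex of $C$ has a neighbour in $Y$, so at least three edges join $C$ to $Y$.
Call their ends in $Y$ their \emph{feet}.
It suffices to find two of these edges whose feet $v_1,v_2$ lie in a common block $\beta$ of $Y$.
To see this, let $v_3$ be the foot of a third edge.
If $v_1=v_2$, take any path from $v_3$ to $v_1$.
Otherwise take a shortest path from $v_3$ to $\beta$, ending at $u$.
If $u$ is $v_1$ or $v_2$, continue within $\beta$ to the other one.
If not, $\beta$ is $2$-connected, and by Menger's Theorem it contains a path from $u$ through $v_1$ to $v_2$.

Assume that there are no two such edges.
Then the feet are distinct and $Y$ has more than one block.
Let $I$ be the set of vertices of an end block of $Y$ other than its cut vertex.
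At most one edge joins $I$ to $C$, so $|N(I)|\leq 2$ and $G-I$ is connected.
Every vertex of $I$ has at least two neighbours in $I$, except possibly one vertex, which has at least one.
So $I$ spans a subgraph containing a cycle, and $I$ is admissible.
By minimality of $X$, and since $I$ is disjoint from $C$, we get $I\not\subset X$.

Thus the connected subgraph $G-X$ of $Y$ meets every such set $I$.
It therefore contains all cut vertices of $Y$, and at least two vertices of each block.
The feet lie in $X\cup N(X)$, so at least one of them lies in $X$.
Let $v$ be any foot in $X$ and let $\beta$ be its block.
Then $\beta$ has at least three vertices and is $2$-connected.
So it contains two paths from $v$ to $G-X$ that share only $v$.
Their first vertices outside $X$ are distinct and lie in $N(X)$.
Hence $|N(X)|=2$ and $N(X)\subset\beta$.
Two vertices lie in at most one common block, so $\beta$ does not depend on $v$.
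Then all feet lie in $\beta$, a contradiction.
\end{proof}

We obtain Theorem B.

\begin{theorem}\label{theorem2}
If $G$ is simple and has minimum valence at least $3$, then $w^r_d(\Gamma)<d-2r$ for all $r,d$ satisfying \eqref{range}.
\end{theorem}

\begin{proof}
By Lemma \ref{TT}, Proposition \ref{prop2} applies.
Since $d-r\leq g-2$, the result follows from Lemma \ref{test}.
\end{proof}

\section{Non-hyperelliptic graphs with $w^r_{g-2+r}=g-2-r$}\label{section5}

To pass from generic divisors to all effective divisors we use \cite{GST}, Theorem A.
It says that every effective divisor of degree $n\leq g$ is equivalent to a semibreak divisor.
Such a divisor is a sum $p_1+\cdots+p_n$, where $p_i$ lies in the closure of an open edge segment $e_i$, the $e_i$ are disjoint, and $\Gamma\setminus\bigcup e_i$ is connected.
In particular the classes of generic divisors are dense in the compact set $W_n(\Gamma)$ of effective classes of degree $n$.

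\begin{theorem}\label{theorem3}
Let $r\geq 1$.
Suppose $G$ has at least two vertices, at least $r+3$ edges between any two distinct vertices, and at least $r+2$ loops at each vertex.
Then, for all edge lengths, $\Gamma$ is not hyperelliptic and $w^r_{g-2+r}(\Gamma)=g-2-r$.
\end{theorem}

\begin{proof}
Two edges between vertices $u\neq u'$ form a cycle.
A third such edge and a loop at $u$ are disjoint ears of this cycle, and $u+u'\not\sim 2u$ on it.
Proposition \ref{prop1}(b) now gives a point $x$ with $\rank(x+p)=0$ for all $p$.
So $\Gamma$ is not hyperelliptic.

By Lemma \ref{test} it remains to find, for each effective $E$ of degree $g-2$, an effective $F$ of degree $r$ with $\rank(E+F)\geq r$.
The classes $[E]$ for which $F$ exists form the set $W^r_{g-2+r}(\Gamma)-W_r(\Gamma)$.
This set is compact, because $W^r_{g-2+r}(\Gamma)$ is an intersection of translates of $W_{g-2}(\Gamma)$.
So we may assume that $E$ is generic.

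Let $H$ be the core of $E$ and let $C\subset H$ be a cycle.
Choose $x\in H\setminus C$ such that $E+x$ is generic.
By Riemann-Roch $K-E-x$ is equivalent to an effective divisor $R$ of degree $g-1$.
Since $\tau_R=-\tau_{E+x}$, the divisor $R$ is generic with core $C$.
So $R+x\sim K-E$ is extremal and disjoint from $C$.
By Lemmas \ref{cycle} and \ref{generic}(c),
\[
K-E\sim a+b+E^*,
\]
where $a,b$ are vertices on $C$ and $E^*$ is generic with core $H$.

Consider the edges with ends $a,b$ (the loops at $a$, if $a=b$).
Such an edge lies in $H$ unless it carries a point of $E^*$.
Since $H$ has first Betti number $2$, it contains at most three of these edges, and at most two if $a=b$.
So we can choose $r$ of them that each carry a point of $E^*$.
Let $O$ be the union of their interiors and put $F=E^*|_O$.

We claim that $D=a+b+E^*-F$ has rank at least $1$.
If $q\in O$, then $a+b\sim q+q'$ for a point $q'$ on the same edge as $q$.
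Let $q\notin O$.
As $\rank(K-E)=1$, there is a rational function $f$ with $a+b+E^*+\divi(f)\geq q$.
This function is maximal at both $a$ and $b$.
Indeed, if $f$ is not constant, its set of maxima contains $a$ or $b$ by Lemma \ref{fire}(a) and (e).
It then contains both, by Lemma \ref{fire}(d) applied to $C$.

Let $\tilde f$ be equal to $\max f$ on $O$ and to $f$ elsewhere.
This is again a rational function, with $\divi(\tilde f)=0$ on $O$ and $\divi(\tilde f)\geq\divi(f)$ outside $O$.
Hence $D+\divi(\tilde f)\geq q$, which proves the claim.

Finally $D\sim K-E-F$, so Riemann-Roch gives $\rank(E+F)=\rank(D)+r-1\geq r$.
\end{proof}

Given any metric graph, choose a model with at least two vertices, and add edges and loops until the hypothesis of Theorem \ref{theorem3} holds.
This proves Theorem C.

\end{document}
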